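\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Cohomology of birational minimal models]{Non-functoriality of the
cohomology of birational minimal models and Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

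\section{Introduction}
Let $X$ and $X'$ be birational \emph{minimal models} of dimension $n$, by
which we mean smooth complex projective varieties with nef canonical
bundle. They are \emph{Calabi-Yau} if the canonical bundle is trivial. By
theorems of Batyrev \cite{Bat}, Wang \cite{W1} and Kontsevich (see
\cite{DL}), $X$ and $X'$ have the same Betti and Hodge numbers. The proofs
compare $p$-adic or motivic integrals and produce no map between the
cohomology groups. Wang conjectured that there is a canonical isomorphism
(\cite{W2} Conjecture I). We take ``canonical'' in the functorial sense and
ask for nothing else.

\begin{question}\label{q}
Fix $n$ and $k$. Can one assign to every birational map
$f:X\dashrightarrow X'$ of $n$-dimensional minimal models a linear
isomorphism $T_f:H^k(X;\cc)\to H^k(X';\cc)$, so that
$T_{g\circ f}=T_g\circ T_f$, and $T_f=f_*$ whenever $f$ is an isomorphism?
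\end{question}

Geometric isomorphisms are known for threefolds (Koll\'ar \cite{Kol}),
hyperk\"ahler manifolds (Huybrechts \cite{Huy}) and ordinary flops
(Lee-Lin-Wang \cite{LLW}). McLean \cite{McL} compares the small quantum
cohomology of birational Calabi-Yau manifolds, and Satriano and Sundbo
\cite{SS} treat integral cohomology. Here we answer Question \ref{q} for
all $n$ and $k$.

\begin{theorem}\label{main}
\begin{enumerate}
\item The answer to Question \ref{q} is yes if and only if $k\le 3$ or
$k\ge 2n-3$.
\item If $n\ge5$, $4\le k\le 2n-4$ and $k\ne n$, the answer is no even when
only Calabi-Yau manifolds are considered.
\end{enumerate}
In each negative case there is a single variety $Z$ for which the action of
$\mathrm{Aut}(Z)$ on $H^k(Z;\cc)$ extends to no linear action of
$\mathrm{Bir}(Z)$.
\end{theorem}

Note that $T_f$ is not required to be algebraic, or to preserve a lattice,
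a pairing or the Hodge structure.

Our examples are fiber powers of families of elliptic curves, on which
$\zz^m\rtimes\GL_m(\zz)$ acts birationally. The equivariant Hodge-Deligne
polynomial writes an eigenspace of the translations in $H^4$ as a formal
difference of two representations. Rigidity of $\GL_m(\zz)$ shows that no
actual representation has the resulting traces. This gives the following,
which is proved in section \ref{proof}.

\begin{proposition}\label{prop}
There are a minimal fourfold $X_4$ and a Calabi-Yau fivefold $X_5$ such
that each $X\in\{X_4,X_5\}$ has the following property. A group $G$ acts
birationally on $X$, a subgroup $G_0$ acts biregularly, and for no
connected smooth projective variety $Y$ is the $G_0$-module
$H^4(X\times Y;\cc)$ the restriction of a $G$-module.
\end{proposition}

Let us deduce Theorem \ref{main}. The positive part is Lemma \ref{low}. By
Poincar\'e duality we may assume $4\le k\le n$ in (1) and $4\le k\le n-1$
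in (2). Take $X=X_4$ and $X=X_5$ respectively, and put
$$A=\cc/\zz[i],\qquad Y=A^{n-\dim X-(k-4)},\qquad
Z=X\times Y\times A^{k-4}.$$
Multiplication by $i$ on each of the last $k-4$ factors is an automorphism
of $Z$ commuting with $G$. The subspace of $H^k(Z;\cc)$ on which all these
automorphisms act by $i$ is isomorphic to $H^4(X\times Y;\cc)$ as a
$G_0$-module. An action of $\mathrm{Bir}(Z)$ extending that of
$\mathrm{Aut}(Z)$ would make it a $G$-module, contrary to Proposition
\ref{prop}.

Taking Betti realizations, we also obtain the following.

\begin{corollary}
Isomorphisms between the rational Chow motives of birational minimal models
of dimension $n\ge4$, or of birational Calabi-Yau manifolds of dimension
$n\ge5$, cannot be chosen compatibly with composition and with
isomorphisms of varieties.
\end{corollary}

\section{Preliminaries}
We collect what we need about weights, Kuga varieties and arithmetic
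groups. Cohomology has complex coefficients, and representations are
complex and finite dimensional.

If a group acts biregularly on a variety $Z$, put
$$[Z]_w=\sum_i(-1)^i\,[\mathrm{Gr}^W_wH^i_c(Z)]$$
in the Grothendieck group of its representations. By \cite{Del}, this class
is additive for decompositions into invariant locally closed subsets, and
it equals $(-1)^w[H^w(Z)]$ if $Z$ is smooth and projective. The next lemma
is standard.

\begin{lemma}\label{low}
The answer to Question \ref{q} is yes if $k\le3$ or $k\ge 2n-3$.
\end{lemma}
\begin{proof}
A birational map of minimal models is an isomorphism in codimension one
\cite{Kol}. If $U\subset X$ is open with complement of codimension at least
two and $k\le3$, restriction identifies $H^k(X)$ with $W_kH^k(U)$. Define
$T_f$ through such an open set common to $X$ and $X'$. It does not change
when $U$ is shrunk, so it is compatible with composition. The remaining
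degrees follow by duality.
\end{proof}

Fix $m$ and let $\Lambda=\zz^{m+1}/\zz(1,\cdots,1)$, with coordinates
$x_0,\cdots,x_m$ defined up to a common constant. For
$I\subset\{0,\cdots,m\}$ let $e_I\in\Lambda$ be the sum of the standard
vectors $e_i$, $i\in I$. Thus $e_{I^c}=-e_I$. Put
$$G=\Lambda\rtimes\GL(\Lambda),\qquad
G_0=\Lambda\rtimes(S_{m+1}\times\{\pm1\}).$$
The hyperplanes $x_i-x_j\in\zz$ cut $\Lambda_\rr$ into unimodular
simplices. This triangulation $\mathcal T$ has vertex set $\Lambda$, and
its edges are the segments $[v,v+e_I]$ with $v\in\Lambda$ and $I$ nonempty
and proper.

Let $\cE\to S$ be a relatively minimal elliptic surface with a zero section
and a further section $P$, all of whose singular fibers are of type $I_d$,
$d\ge1$. Where the fibers are smooth we have the abelian scheme
$\Lambda\otimes\cE$, whose points are tuples $(p_0,\cdots,p_m)$ up to a
common translation. The group $G$ acts on it, with $v\in\Lambda$ acting as
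translation by $v\otimes P$. Embed it by the differences $p_{ij}=p_j-p_i$,
$i<j$, in the $\binom{m+1}{2}$-th fiber power of $\cE$, and let $\cK$ be
the normalization of its closure. This compactification is an instance of
Mumford's construction \cite{Mum}; compare \cite{Sch} for $m=2$.

\begin{lemma}\label{kuga}
\begin{enumerate}
\item $\cK$ is nonsingular and projective over $S$, and $G_0$ acts on it
biregularly.
\item The map $(p_{01},\cdots,p_{0m})$ from $\cK$ to the fiber power
$\cE^m$ is an isomorphism over the smooth locus of $\cE^m\to S$. The
complement of this open set in $\cK$ has codimension at least two.
\item The fiber of $\cK$ at a point of type $I_d$ is a disjoint union of
tori $O_\sigma$ of dimension $m-\dim\sigma$, indexed by the simplices
$\sigma$ of $\mathcal T$ modulo $d\Lambda$. The group
$S_{m+1}\times\{\pm1\}$ acts naturally on the indices and on
$O_0=\Lambda\otimes\cc^*$. If $P$ meets the component $j\in\zz/d$, then
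$v\in\Lambda$ sends $O_\sigma$ to $O_{\sigma+jv}$, and $d\Lambda$ acts on
each $O_\sigma$ by translations.
\end{enumerate}
\end{lemma}
\begin{proof}
Inversion and translation by $P$ are automorphisms of $\cE$. So $G_0$ acts
on the ambient fiber power, and hence on $\cK$.

Over a disc with coordinate $q$ around a point of type $I_d$, the smooth
fibers of $\cE$ are $\cc^*/q^{d\zz}$. There $\cE$ is the quotient by $d\zz$
of the toric surface defined by the cone over $\rr$, subdivided at the
integers. The maps $p_{ij}$ are monomial, with linear parts $x_j-x_i$. The
normalized closure of a subtorus is defined by the induced fan, so over the
disc $\cK$ is the quotient by $d\Lambda$ of the toric variety defined by
the cone over $\mathcal T$. It is nonsingular because $\mathcal T$ is
unimodular.

In the same way $\cE^m$ corresponds to the subdivision into unit cubes.
This has the same vertices as $\mathcal T$, which gives (2). The section
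$P$ is $q^j$ times a unit, so (3) is the decomposition into torus orbits.
\end{proof}

We use the following known results. For the use of rigidity in the study of
lattices acting biregularly, see \cite{CZ}.

\begin{theorem}\label{rigid}
Let $m\ge3$ and let $\Gamma\subset\GL_m(\zz)$ have finite index.
\begin{enumerate}
\item {\rm (\cite{BMS} \S16, \cite{Mar})} Every representation of $\Gamma$
agrees on a subgroup of finite index with an algebraic representation of
$\SL_m$.
\item {\rm (\cite{Men,BMS})} $\Gamma$ contains a principal congruence
subgroup of $\SL_m(\zz)$.
\item {\rm (\cite{Woh} for $s=2$, \cite{Men} for $s\ge3$)} Suppose a normal
congruence subgroup of $\SL_s(\zz)$ contains the elementary matrix
$1+NE_{12}$, and contains $-1$ if $s=2$. Then it contains the principal
congruence subgroup of level $N$.
\end{enumerate}
\end{theorem}

By (1), every irreducible representation $V$ of $\Gamma$ has the form
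\begin{equation}\label{tensor}
V=R\otimes W,
\end{equation}
where $R$ is an irreducible algebraic representation of $\GL_m$ and $W$ has
finite image. Indeed, choose $\Gamma'\subset\Gamma\cap\SL_m(\zz)$ as in
(1), normal in $\Gamma$, and extend an irreducible $\SL_m$-constituent $R$
of $V$ to $\GL_m$. Then $W=\mathrm{Hom}_{\Gamma'}(R,V)$ is a representation
of $\Gamma/\Gamma'$. As $\Gamma'$ is Zariski dense in $\SL_m$, the
evaluation map $R\otimes W\to V$ is injective, hence bijective.

\section{The varieties $X_4$ and $X_5$}

\subsection*{The fourfold}
Let $\cE\to\pp^1$ be the rational elliptic surface
$$y^2+xy+t^3y=x^3+tx^2,\qquad P=(0,0).$$
Its invariants are $c_4=1+8t+16t^2-24t^3$ and $\Delta=-t^7\delta$, where
$$\delta=1+8t+15t^2-36t^3+27t^5.$$
The fiber at infinity is smooth since $\deg\Delta=12$. With
$\eta=27t^3-12t-1$ we have $\delta-c_4=t^2\eta$ and
$9c_4+8\eta=(1-12t)^2$. Since $c_4$ vanishes at neither $0$ nor $1/12$, it
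is coprime to $\Delta$. So there is a fiber of type $I_7$ at $t=0$, and the
other singular fibers are of type $I_d$ with $d\le5$. At $t=0$ the section
$P$ passes through the node of the Weierstrass cubic, so it generates the
component group $\zz/7$.

Take $m=3$ and let $X_4=\cK$. The Hodge bundle of $\cE$ is $\cO(1)$. By
Lemma \ref{kuga} (2), the canonical bundle of $X_4$ is the pullback of
$\cO(-2+3)$, which is nef.

\subsection*{The fivefold}
Here $m=4$, and we construct a smooth Calabi-Yau model of the Kuga variety
of level three and weight six. (Birational Calabi-Yau models of such Kuga
varieties are discussed in \cite{PR}.) Let $S=\cc^2-\{0\}$ have coordinates
$a,b$, and define $\cE\subset\pp^3\times S$ by
$$u+v+w=az,\qquad uvw=bz^3.$$
This is a family of plane cubics with nonsingular total space. Its singular
fibers are triangles over $b=0$ and irreducible nodal cubics over
$a^3=27b$. The locus $z=0$ consists of three sections, which meet the three
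sides of each triangle.

Take $(1:-1:0:0)$ as the zero section. The cyclic permutation of $u,v,w$
has no fixed point on a smooth fiber, so it is translation by a section $P$
of order three. The three sections are therefore $0,P,2P$. The interchange
of $u$ and $v$ is the inversion.

The group $\cc^*$ acts on $\cE$ with weight $1$ on $u,v,w,a$, weight $3$ on
$b$ and weight $0$ on $z$, and it respects the group law. Define $\cK\to S$
as before. Over $a\ne0$ everything is the product of $\cc^*$ with the slice
$a=1$, to which Lemma \ref{kuga} applies. Near $a=0$ the fibers are smooth.
So $\cK$ is a nonsingular sixfold with commuting actions of $G_0$ and
$\cc^*$.

The quotient $X^-=\cK/\cc^*$ is a complete variety, glued from $\cK_{a=1}$
and $\cK_{b=1}/\mu_3$, on which $G$ acts birationally. The sections in
$\Lambda\otimes P$ give $81$ disjoint curves in $X^-$. Let $X^\circ$ be
their complement. A point of $\cE$ with nontrivial stabilizer has $a=z=0$,
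so $\cc^*$ acts freely over $X^\circ$.

\begin{lemma}\label{five}
There is a Calabi-Yau fivefold $X_5\supset X^\circ$ such that
$X_5-X^\circ$ consists of $81$ disjoint copies of $\pp^3$, one for each
curve. The action of $G_0$ on $X^\circ$ extends biregularly to $X_5$.
\end{lemma}
\begin{proof}
The map $\pi=(u:v:w):\cE\to\pp^2$ is a $\cc^*$-invariant morphism. Three of
its fibers are the three sections, and every other fiber is a single orbit.
Near $(1:-1:0)$ put $u=1$ and $\xi=z$, so that $\xi$ has weight $-1$. The
functions $1+v+w=a\xi$ and $vw=b\xi^3$ are local coordinates on $\pp^2$.
Hence the preimage of a small bidisc is
$$\{(a,b,\xi)\mid (a,b)\ne0,\ |a\xi|<\epsilon,\ |b\xi^3|<\epsilon\}.$$
By translation the same holds for the other two sections.

Now consider $(\pi p_{01},\cdots,\pi p_{04}):X^-\to(\pp^2)^4$. Each of the
$81$ curves is a fiber. The preimage of a small polydisc $D$ around its
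image is $\Omega_-/\cc^*$, where
$$\Omega=\{(a,b,\xi_1,\cdots,\xi_4)\mid
|a\xi_i|<\epsilon,\ |b\xi_i^3|<\epsilon\},$$
$$\Omega_-=\Omega\cap\{(a,b)\ne0\},\qquad \Omega_+=\Omega\cap\{\xi\ne0\}.$$
The action on $\Omega_+$ is free, and $\Omega_+/\cc^*$ is a closed
submanifold of $\pp^3\times D$. It agrees with $\Omega_-/\cc^*$ away from
the center of $D$, and its central fiber is $\pp^3$. Replacing each
$\Omega_-/\cc^*$ by $\Omega_+/\cc^*$, we get a compact complex manifold
$X_5$ bimeromorphic to $X^-$. The principal $\cc^*$-bundle over $X^\circ$
extends to $X_5$. It defines a line bundle $F$ which restricts to $\cO(1)$
on each $\pp^3$.

Next let $\varphi=(\pi p_{ij})_{i<j}:X^-\to(\pp^2)^{10}$. It contracts the
$81$ curves, so by Riemann's extension theorem it induces a holomorphic map
on $X_5$ contracting each $\pp^3$. Its fibers in $X^\circ$ are finite.
Indeed, at a point of $X^\circ$ some $p_{ij}$ lies off the three sections,
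and so is determined up to $\cc^*$ by its image under $\pi$. Once it is
fixed, so is $(a,b)$, and $\pi$ is finite on each fiber of $\cE\to S$.

Thus $F$ is ample on every fiber of $\varphi$, and
$L=F\otimes\varphi^*\cO(l,\cdots,l)$ is ample for $l\gg0$. The group $G_0$
commutes with $\cc^*$, and it acts on $(\pp^2)^{10}$, compatibly with
$\varphi$, by permuting factors and coordinates. So it preserves
$L|_{X^\circ}$. Since $X_5-X^\circ$ has codimension two, $G_0$ acts on
$X_5=\mathrm{Proj}\bigoplus_jH^0(X^\circ,L^j)$.

Finally, the relative dualizing sheaf of $\cE$ is generated by the form
$\omega$ with $du\wedge dv\wedge dw=da\wedge db\wedge\omega$ on $z=1$. It
has weight $-1$. So the form
$da\wedge db\wedge p_{01}^*\omega\wedge\cdots\wedge p_{04}^*\omega$ on
$\cK$ is $\cc^*$-invariant, and by Lemma \ref{kuga} (2) it vanishes
nowhere. Its contraction with the vector field of the action descends to a
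nowhere vanishing $5$-form on $X^\circ$. Hence the canonical bundle of
$X_5$ is trivial.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{proof}

Let $(X,m,N)$ be $(X_4,3,7)$ or $(X_5,4,3)$. In both cases $\dim X=m+1$.
Let $\ell:\Lambda\to\zz$ be a surjective linear form. For a representation
$V$ of $\Lambda$, write $V_\ell$ for the generalized eigenspace of the
character $\chi(v)=\exp(2\pi i\,\ell(v)/N)$. This is an exact functor of
$V$.

\begin{lemma}\label{trace}
Let $h=\pm\tau$ with $\tau\in S_{m+1}$, and suppose $\ell\circ h=\ell$.
Then $H^j(X)_\ell=0$ for $j=0,1,3$, and $h$ acts trivially on
$H^2(X)_\ell$. Moreover
\begin{equation}\label{treq}
\tr(h\mid H^4(X)_\ell)=\nu(\tau)-\tr(h\mid\Lambda)+\varepsilon .
\end{equation}
Here $\nu(\tau)$ is the number of unordered partitions of $\{0,\cdots,m\}$
into two nonempty parts which are preserved by $\tau$, and $\varepsilon=0$
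for $X_4$ while $\varepsilon=1$ for $X_5$.
\end{lemma}
\begin{proof}
The assertions are unchanged when $(h,\ell)$ is replaced by
$(h^{-1},-\ell)$. So by Poincar\'e duality it suffices to compute the
$\ell$-part of $[X]_w$ for $w\ge2m-2$. For $X_5$ this is the sum of the
contributions of $X^-$ and of the $81$ copies of $\pp^3$, since the removed
curves have weights at most two.

Translations act trivially on the cohomology of an abelian variety. By the
Leray spectral sequence, $\Lambda$ acts unipotently on the compactly
supported cohomology of the union of the smooth fibers. So these contribute
nothing, and neither does the fiber $a=0$ of $X^-$, which is an abelian
variety modulo $\mu_3$. A fiber of type $I_d$ with $N\nmid d$ contributes
nothing either, because $d\Lambda$ acts trivially on the cohomology of its
strata while $\chi$ is nontrivial on $d\Lambda$.

There remains one fiber, of type $I_N$. Only the tori of the vertices and
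edges of $\mathcal T$ have weights at least $2m-2$. The group
$\Lambda/N\Lambda$ permutes the vertices simply transitively. So they
contribute the trivial representation $H^{2m}_c(O_0)$ in weight $2m$, and
$-[H_c^{2m-1}(O_0)]=-[\Lambda_\cc]$ in weight $2m-2$.

The edges contribute, in weight $2m-2$, the $\ell$-part of the permutation
representation on them. They form free orbits under $\Lambda/N\Lambda$, one
for each partition $\{I,I^c\}$, and each orbit gives a line. This line is
$h$-stable exactly when $\tau$ preserves the partition, that is, when
$he_I=\pm e_I$. If $he_I=e_I$, then $h$ fixes the edge $[0,e_I]$. If
$he_I=-e_I$, then $h$ translates this edge by $-e_I$, and $\ell(e_I)=0$
because $\ell\circ h=\ell$. In both cases $h$ acts trivially on the line.
This gives the term $\nu(\tau)$.

Finally, $\Lambda/3\Lambda$ permutes the copies of $\pp^3$ in $X_5$ simply
transitively, and $h$ preserves the one belonging to the zero section. They
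contribute one trivial representation in weight $6=2m-2$.
\end{proof}

Put $V=H^4(X\times Y)$ and suppose that the action of $G_0$ on $V$ extends
to $G$. An element $\gamma\in\GL(\Lambda)$ maps $V_\ell$ onto
$V_{\ell\circ\gamma^{-1}}$. Hence $V_\ell$ is a representation of the
finite index subgroup
$$\Gamma_\ell=\{\gamma\in\GL(\Lambda)\mid
\ell\circ\gamma\equiv\ell \pmod N\}.$$
For $\gamma\in\Gamma_\ell$ let $r(\gamma)$ be the rank of $\gamma-1$ on
$V_\ell$. For $h$ as in Lemma \ref{trace}, the K\"unneth formula shows that
$r(h)$ is the rank of $h-1$ on $H^4(X)_\ell$. By \eqref{treq} this space
has dimension $4$ for $X_4$ and $12$ for $X_5$, and we get the following
values.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c|c}
X&h&\ell&\nu&\tr(h\mid\Lambda)&\tr(h\mid H^4(X)_\ell)&r(h)\\ \hline
X_4&(01)(23)&x_0+x_1-x_2-x_3&3&-1&4&0\\
X_4&c=(123)&x_1+x_2+x_3-3x_0&1&0&1&2\\ \hline
X_5&-(01)&x_0-x_1&7&-2&10&1\\
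X_5&c=(234)&x_0-x_1&3&1&3&6
\end{array}
\end{equation}

Let $\Lambda_0=\ker\ell$ and choose $e\in\Lambda$ with $\ell(e)=1$. The
stabilizer of $\ell$ in $\GL(\Lambda)$ is $U\rtimes\GL(\Lambda_0)$ with
$U\cong\Lambda_0$, where $(y,B)$ sends $e$ to $e+y$ and acts on $\Lambda_0$
by $B$. Call an element \emph{special} for $\ell$ if it is of the form
$(y,-1)$ with $y\notin2\Lambda_0$. Equivalently, it fixes $\ell$, is $-1$
on $\Lambda_0$, and is not the identity modulo $2$. The first and third
elements in \eqref{table} are special.

The conjugate of $(y,-1)$ by $(y',B)$ is $(By+2y',-1)$, so all special
elements for $\ell$ are conjugate in $\Gamma_\ell$. As $\GL(\Lambda)$ is
transitive on surjective linear forms, we find for every $\ell$ and every
special element $g$ that
\begin{equation}\label{special}
r(g)=0\ \text{ for }X_4,\qquad r(g)=1\ \text{ for }X_5.
\end{equation}
Also $(y,-1)(y',-1)=(y-y',1)$, and $\Lambda_0/2\Lambda_0$ has at least four
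elements. So every element of $U$ is a product of two special elements.

From now on let $\ell$ be the form listed with $c$ in \eqref{table}, and
fix a special element $g$. For an element of finite order, $r$ is the sum
of the corresponding ranks $r_M$ over the composition factors $M$ of the
$\Gamma_\ell$-module $V_\ell$. Write $M=R\otimes W$ as in \eqref{tensor}.

\begin{lemma}\label{alg}
For $X_4$ there is no factor with $\dim R>1$. For $X_5$ there is at most
one, and it satisfies $r_M(c)\le2$.
\end{lemma}
\begin{proof}
If $\dim R>1$, only scalar matrices act on $R$ by scalars. So the
involution $g$ has both eigenvalues on $R$, and $r_M(g)\ge\dim W$. By
\eqref{special} this is impossible for $X_4$. For $X_5$ it happens at most
once, and then $\dim W=1$ and $g$ acts on $R$ as a reflection up to sign.

The $3$-cycle $c$ is the product of $-(23)$ and $-(34)$, which are
conjugate to $g$ in $\GL_4(\cc)$. Hence $c$ acts on $R$ as a product of two
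reflections. It acts trivially on the line $W$, since it has order three
and is conjugate to its inverse by $(23)\in\Gamma_\ell$.
\end{proof}

\begin{lemma}\label{fin}
If $\dim R=1$ and $r_M(c)\ne0$, then $r_M(c)\ge4$ for $X_4$ and $r_M(c)>6$
for $X_5$.
\end{lemma}
\begin{proof}
Here $M$ has finite image. We first show that $U$ acts trivially on $M$.
For $X_4$ this is immediate from \eqref{special}. For $X_5$ we have
$r_M(u)\le2$ for all $u\in U\cong\zz^3$. If a character of $U$ of order
$d>1$ occurs in $M$, then all characters of order $d$ occur, since
$\GL(\Lambda_0)$ permutes them transitively. At least $d^2\ge4$ of them are
nontrivial on a given basis element of $U$, a contradiction.

Let $f_1,\cdots,f_{m-1}$ be a basis of $\Lambda_0$. The elementary
transformation $e\mapsto e+f_1$ lies in $U$, and $f_2\mapsto f_2+Ne$ lies
in $\Gamma_\ell$. So their commutator $f_2\mapsto f_2\pm Nf_1$ acts
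trivially. For $X_4$ the element $(0,-1)\in Ug$ also acts trivially. By
Theorem \ref{rigid} (2), applied to the kernel of $M$, the kernel of
$\SL(\Lambda_0)$ on $M$ is a congruence subgroup. By (3) it contains the
principal congruence subgroup of level $N$. Therefore
$U\rtimes\GL(\Lambda_0)$ acts on $M$ through
$$Q=\{B\in\GL_{m-1}(\ff_N)\mid\det B=\pm1\}.$$
The image of $c$ lies in $\SL_{m-1}(\ff_N)$, so this group acts
nontrivially.

Consider $X_4$. The matrix $\beta=1+E_{12}$ generates $\SL_2(\ff_7)$ as a
normal subgroup, so it has an eigenvalue other than $1$ on $M$. Since $-1$
is not a square modulo $7$, the diagonal matrices in $Q$ conjugate $\beta$
to all its nontrivial powers. Thus all six primitive seventh roots of unity
are eigenvalues. The matrix $\mathrm{diag}(2,4)$ permutes their eigenspaces
in two cycles of length three. It is conjugate to the image of $c$, whose
characteristic polynomial is $t^2+t+1$. Hence $r_M(c)\ge4$.

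Consider $X_5$. Here $c$ permutes the basis $e_2,e_3,e_4$ of $\Lambda_0$
cyclically. So its image in $\SL_3(\ff_3)$ is regular unipotent, with
centralizer of order $9$. Let $\theta$ be a nontrivial irreducible
character of $\SL_3(\ff_3)$ occurring in $M$. Then $\theta(1)\ge12$ by
\cite{Atlas}, and $1+|\theta(c)|^2\le9$ by column orthogonality. Therefore
\[r_M(c)\ge\tfrac23\bigl(\theta(1)-\mathrm{Re}\,\theta(c)\bigr)>6.\qedhere\]
\end{proof}

Now sum over the composition factors. By Lemmas \ref{alg} and \ref{fin},
for $X_4$ we get $r(c)=0$ or $r(c)\ge4$, and for $X_5$ we get $r(c)\le2$ or
$r(c)>6$. But \eqref{table} gives $r(c)=2$ and $r(c)=6$ respectively. This
contradiction completes the proof of Proposition \ref{prop}.

\begin{remark}
If Question \ref{q} is restricted to Calabi-Yau manifolds, Theorem
\ref{main} leaves open the middle degree $k=n\ge4$, and in particular the
case of fourfolds. The theorem also does not exclude that a single
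birational map induces an isomorphism through some algebraic
correspondence. It shows that such isomorphisms cannot in general respect
composition.
\end{remark}

\end{document}
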